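\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\def\ptmis{\not\!\!P_T}

\title{How Much of the W-Polarization Can Be Measured without Seeing the Neutrino?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine exactly how much of the spin density matrix of the $W$-boson is fixed by the charged lepton and the missing transverse momentum at a hadron collider. We work in the narrow-width approximation, to all orders in QCD, with lepton cuts and without a model of $W$ production. At each $W$ transverse momentum, the data fix all nine helicity cross-sections as functions of rapidity, over the whole range from which events are accepted, up to exactly five constants. The inversion is explicit, linear and unbiased. In $pp$ collisions only one of the constants affects the helicity fractions, which can therefore be separated from the interference terms apart from a single degeneracy. No choice of observable removes this degeneracy, but positivity bounds it by a quantity that falls exponentially with the rapidity coverage. We also find the smallest statistical error attainable in narrow rapidity bins, and a bound on the ratio of the chiral couplings of the $W$ to quarks that needs no parton distributions.
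}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The helicity fractions $f_+$, $f_-$ and $f_0$ of $W$-bosons with large transverse momentum were measured by CMS \cite{CMS11} and ATLAS \cite{ATLAS12} in the process
\be
p\,p\ \to\ W^\pm+X\ \to\ \ell^\pm\,\nu+X .
\ee
These fractions are the diagonal elements of a $3\times3$ density matrix, whose other elements describe interference between helicities. If the neutrino were observed, the whole matrix could be read off from the decay angles. In practice only its transverse momentum is known. The $W$ mass constraint then leaves two solutions, with different decay angles and different $W$ rapidities.

CMS therefore used a transverse variable, $L_P$, as a substitute for the helicity angle. Belyaev and Ross \cite{BR} showed at leading order that interference contributes as much as 8\% to some bins of $L_P$. As they could not separate this contribution, they did not extract the $f_i$. They fitted the vector and axial couplings $g_V$, $g_A$ instead, finding a sensitivity of 30--40\%, and suggested that future fits might also leave the interference coefficients free. This raises the question of whether such a fit has a unique answer when nothing is assumed about the production.

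Much has been learnt since. Polarized cross-sections and angular coefficients for $W$+jet production are known at NNLO \cite{PPP,PPPV}. Whereas CDF had measured only two azimuthal coefficients \cite{CDF}, Richter-Was and Was showed that a template fit is sensitive to all eight \cite{RWW}, and ATLAS has now measured them \cite{ATLAS25}. Those fits are integrated over rapidity and use simulated templates. The rapidity dependence of the transverse helicities has been measured by CMS \cite{CMS20}, following ref.~\cite{Manca}, and by LHCb \cite{LHCb}. A fit by CMS with more helicity cross-sections constrains them with theoretical priors \cite{CMS24}. Iterative weighting of the two solutions has been used for the charge asymmetry \cite{Bodek}.

The work closest to ours is that of Ai et al.\ \cite{Ai}. They pointed out that the information lost with a neutrino is the null space of the linear map from the density matrix to the visible distribution, and that positivity restricts the lost components. We use both ideas. They found a one-dimensional null space for $e^+e^-\to\tau^+\tau^-\to\pi^+\pi^-\nu\bar\nu$, and reconstructed the other components by an iteration whose convergence they checked numerically. To our knowledge the null space has not been found for $W$ production at a hadron collider, where the longitudinal boost is unknown and the lepton acceptance is limited.

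Here we solve that problem. We take the rapidities of the true and the false solution as coordinates, in which the loss of the neutrino is simply a symmetrization. This gives the complete null space in the presence of cuts, together with an inversion formula that needs neither templates nor iteration (Result 1). It shows that the helicity fractions and the interference can be separated up to one constant at each transverse momentum, which we bound (Result 2). It also gives the exact statistical cost of the missing neutrino for narrow bins (Result 3). All results are analytic.

Section 2 contains the derivations and their consequences for $g_V$ and $g_A$. Section 3 is a summary.

\section{LHC sensitivity to the density matrix in $pp\to W^\pm+X\to\ell^\pm+\ptmis+X$}

\subsection{Setup}

Let the $W$ have mass $M$, transverse momentum $q_T>0$ and rapidity $y$, and write $E_T^2=M^2+q_T^2$. We work at fixed $q_T$, and all cross-sections are per unit $q_T$. The $W$ is on shell and decays at tree level to massless leptons. The width and the detector resolution are discussed in section \ref{sec:width}.

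We take axis 1 along ${\bf q}_T$ and axis 3 along a fixed beam. A boost along axis 3 to $y=0$, followed by one along axis 1, leads to the Collins--Soper rest frame \cite{CS}. Let $n$ be the direction of the charged lepton in that frame. In the basis of linear polarizations, the unnormalized density matrix is
\be
\rho_{ab}(y)=R_{ab}(y)-\tfrac i2\,\epsilon_{abc}S_c(y),\qquad \sigma(y)=\tr\rho(y),
\ee
where $R$ is real and symmetric and $\sigma(y)$ is the cross-section per unit rapidity. For $W^\pm$, with $\kappa=\pm1$, the cross-section per unit rapidity and solid angle is
\be
F(y,n)=\frac{3}{8\pi}\left[\sigma-n\cdot R\,n+\kappa\,S\cdot n\right].
\label{F}
\ee
This is the usual decomposition into nine helicity cross-sections \cite{Mirkes}, valid to all orders in QCD. With our axes, the angular coefficients are
\be
\begin{aligned}
\sigma A_0&=2R_{33}, & \sigma A_1&=-2R_{13}, & \sigma A_2&=2(R_{22}-R_{11}), & \sigma A_3&=2\kappa S_1,\\
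\sigma A_4&=2\kappa S_3, & \sigma A_5&=-2R_{12}, & \sigma A_6&=-2R_{23}, & \sigma A_7&=2\kappa S_2 .
\end{aligned}
\label{Ai}
\ee
Eq.~(\ref{F}) is a one-to-one correspondence between Hermitian matrices and real polynomials of degree at most two on the sphere. The cross-sections for spin $0,\pm1$ along a unit vector $e$ are
\be
\sigma_0=e\cdot R\,e,\qquad \sigma_\pm=\tfrac12\left(\sigma-\sigma_0\pm S\cdot e\right),\qquad f_i=\sigma_i/\sigma .
\label{hel}
\ee
About the rapidity dependence we assume only that $\rho(y)$ is bounded and piecewise continuous. Its values at the jumps are ignored.

Let the lepton have laboratory momentum $p^\mu$, transverse momentum $p_T$, rapidity $\eta$, and azimuth $\psi$ relative to ${\bf q}_T$. Put $\Delta=\eta-y$. In the frame where $y=0$ its momentum is
\be
p_T(\cosh\Delta,\cos\psi,\sin\psi,\sinh\Delta)=\tfrac12\left(E_T+q_Tn_1,\ q_T+E_Tn_1,\ Mn_2,\ Mn_3\right).
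\label{p}
\ee
Solving for $p_T$ and $n$ gives
\be
\xi\equiv E_T\cosh\Delta-q_T\cos\psi=\frac{M^2}{2p_T},
\label{xi}
\ee
\be
\xi\,n=\left(E_T\cos\psi-q_T\cosh\Delta,\ M\sin\psi,\ M\sinh\Delta\right),\qquad
d\Omega=\frac{M^2}{\xi^2}\,d\Delta\,d\psi .
\label{n}
\ee
Thus an event determines $\eta$, $\psi$ and $|\Delta|$, but not the sign of $\Delta$.

Cuts on transverse quantities depend only on $|\Delta|$ and $\psi$. We therefore accept events with
\be
|\eta|<\eta_0,\qquad (\Delta,\psi)\in U,
\label{cuts}
\ee
where $U$ is open and symmetric under $\Delta\to-\Delta$. Known non-zero efficiencies can be divided out. We require that
\begin{itemize}
\item[(A)] $U$ contains a point with $\Delta=0$;
\item[(B)] $\Delta_0\equiv\sup_U|\Delta|\le\eta_0$.
\end{itemize}
Every accepted event comes from the rapidity range
\be
|y|<Y\equiv\eta_0+\Delta_0 .
\ee

The kinematic cuts of refs.~\cite{CMS11,BR} are $\eta_0=2.4$, $p_T>25$ GeV and transverse mass $M_T>50$ GeV. They satisfy (A), since $n=(0,1,0)$ gives $p_T=E_T/2$ and $M_T=M$. They satisfy (B), since $p_T|\sinh\Delta|\le M/2$ gives $\Delta_0<1.26$. For a lower bound on $\Delta_0$, eliminate $\psi$ from eq.~(\ref{xi}):
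\be
E_T\cosh\Delta=\sqrt{q_T^2+M_T^2}+\frac{M^2-M_T^2}{2p_T}.
\ee
At the corner $p_T=25$ GeV, $M_T=50$ GeV, this gives $|\Delta|=1.03$ for $q_T=50$ GeV and $0.67$ for $q_T=300$ GeV. Since $\cosh\Delta$ at this corner is concave in $1/E_T$, we have $Y>3$ throughout that range.

\subsection{The $L_P$ variable and the two rapidity solutions}

We first express the interference studied in ref.~\cite{BR} in this notation. From eq.~(\ref{p}),
\be
L_P\equiv\frac{{\bf p}_T\cdot{\bf q}_T}{q_T^2}=\frac12\left(1+\frac{E_T}{q_T}\,n_1\right).
\ee
So $L_P$ measures the polar angle about axis 1. Denote the cross-sections (\ref{hel}) for this axis by
\be
\sigma_0^\perp=R_{11},\qquad \sigma_\pm^\perp=\tfrac12(R_{22}+R_{33}\pm S_1).
\label{perp}
\ee
Integrating eq.~(\ref{F}) around the axis, without lepton cuts, gives the distribution in $n_1$,
\be
\tfrac38\,\sigma_+^\perp(1+\kappa n_1)^2+\tfrac38\,\sigma_-^\perp(1-\kappa n_1)^2+\tfrac34\,\sigma_0^\perp(1-n_1^2).
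\label{LP}
\ee

From now on $\sigma_i$ and $f_i$ refer to the laboratory helicity axis,\footnote{For the helicity axis of the $W$+jet rest frame, which underlies the expression for $L_P$ in ref.~\cite{BR}, eqs.~(\ref{axis}) and (\ref{int}) hold at fixed jet momentum with $y$ measured in that frame.}
\be
e=(\cos\alpha,0,\sin\alpha)=\frac{(q_T\cosh y,\ 0,\ M\sinh y)}{|{\bf q}|},\qquad |{\bf q}|^2=q_T^2+E_T^2\sinh^2y .
\label{axis}
\ee
Let $e'=(-\sin\alpha,0,\cos\alpha)$. The T-even interference between helicities $0$ and $\pm$ is described by $e\cdot Re'$ and $S\cdot e'$, and that between $+$ and $-$ by $D=e'\cdot Re'-R_{22}$. Axis 1 is $e\cos\alpha-e'\sin\alpha$, so these terms contribute
\be
\tfrac38(1-3n_1^2)\left(\tfrac12D\sin^2\alpha-e\cdot Re'\,\sin2\alpha\right)-\tfrac34\,\kappa\,n_1\,S\cdot e'\,\sin\alpha
\label{int}
\ee
to eq.~(\ref{LP}). They have the same shapes in $n_1$ as the diagonal terms. The distribution (\ref{LP}) alone therefore cannot separate the two.

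To go further we use the whole event. If the true rapidity is $y$, the false solution has the direction $\bar n=(n_1,n_2,-n_3)$ and the rapidity $y'=y+2\Delta$. We take $(y,y',\psi)$ as coordinates, so that
\be
\eta=\frac{y+y'}2,\qquad \Delta=\frac{y'-y}2,\qquad dy\,d\Omega=\frac{M^2}{2\xi^2}\,dy\,dy'\,d\psi .
\label{measure}
\ee
The cuts (\ref{cuts}) define an open set $\cA$ in these coordinates. The exchange $y\leftrightarrow y'$ preserves $\cA$, $\xi$, $p^\mu$ and the measure.

Now enter each event twice, once for each solution. The resulting sample is equivalent to the data. Its density with respect to $dy\,d\Omega$ is $F+\bar F$, where $\bar F=F(y',\bar n)$. With $G(y,y',\psi)=\xi^2F(y,n)$, the observed distribution is therefore equivalent to
\be
K(y,y',\psi)=G(y,y',\psi)+G(y',y,\psi)\qquad\mbox{on }\cA .
\label{K}
\ee
Any integral of $K$ is the expectation value of a sum over events:
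\be
\int_\cA\omega\,K\;dy\,dy'\,d\psi=\left\langle\frac1\cL\sum_{\rm events}\frac{2\xi^4}{M^2}\Big[\omega(y,y',\psi)+\omega(y',y,\psi)\Big]\right\rangle .
\label{sum}
\ee
Here $\cL$ is the integrated luminosity times the width of a narrow slice in $q_T$. Wider bins are sums of slices.

\subsection{Separating the helicity cross-sections from the interference}

\noindent{\bf Result 1.} {\it Assume (A) and (B).
\begin{itemize}
\item[(a)] Two functions $\rho(y)$ give the same distribution of accepted events if and only if, for $|y|<Y$, they differ by
\be
\delta F(y,n)=n_3\,(a+b_\mu p^\mu),
\label{null}
\ee
where $a$ and $b_\mu$ are five real constants.
\item[(b)] There is a linear reconstruction $\hat\rho(y)$ from the data, which differs from $\rho(y)$ on $|y|<Y$ only by a variation (\ref{null}). For any bounded Hermitian matrix function $h(y)$ supported in a compact subset of $(-Y,Y)$,
\be
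\int\tr(h\hat\rho)\,dy=\left\langle\frac1\cL\sum_{\rm events}w_h\right\rangle .
\label{wh}
\ee
The weight $w_h$ does not depend on $\rho$, and is smooth if $h$ is smooth. It obeys $|w_h|\le C\sup\|h\|$, where $C$ depends on the compact subset but not on $h$.
\end{itemize}}

We call the variations (\ref{null}) {\it null}. An integral $\int\tr(h\rho)\,dy$ is thus measurable precisely when it vanishes on the null variations. In that case eq.~(\ref{wh}) estimates it without bias and with a variance of order $1/\cL$. The derivation has four steps.

\paragraph{Step 1: dependence on the false rapidity.}
By eqs.~(\ref{F}), (\ref{xi}) and (\ref{n}), $G$ at fixed $y$ is a quadratic form in $e^{\Delta}$, $e^{-\Delta}$, $\cos\psi$ and $\sin\psi$. Its terms are of three kinds:
\be
\{1,e^{2\Delta},e^{-2\Delta}\},\qquad e^{\pm\Delta}\{\cos\psi,\sin\psi\},\qquad\{\cos2\psi,\sin2\psi\}.
\ee
Write $t_0=1$, and $t_m=\cos m\psi$, $t_{-m}=\sin m\psi$ for $m=1,2$. Since $2\Delta=y'-y$,
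\be
G(y,y',\psi)=\sum_{m=-2}^2G_m(y,y')\,t_m(\psi),
\ee
where $G_m$, as a function of its second argument, lies in the space $V_{|m|}$:
\be
V_0={\rm span}\{1,e^{y'},e^{-y'}\},\qquad V_1={\rm span}\{e^{y'/2},e^{-y'/2}\},\qquad V_2={\rm span}\{1\}.
\ee
As a function of $(y',\psi)$, $G$ therefore lies in a space $V$ which does not depend on $y$ and has dimension $3+2\cdot2+2\cdot1=9$. The map $\rho(y)\mapsto G(y,\cdot,\cdot)$ is injective, so it is an isomorphism onto $V$. It depends smoothly on $y$. It is thus enough to reconstruct $G$.

We shall use dual functions repeatedly. Let $v_a$ be finitely many linearly independent analytic functions, and let $\beta\ge0$ be a non-zero smooth function with compact support in a given open set. The matrix $g_{ab}=\int\beta v_av_b$ is positive definite. The functions $\chi_a=\beta\sum_b(g^{-1})_{ab}v_b$ are supported in that set and obey $\int\chi_av_b=\delta_{ab}$.

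\paragraph{Step 2: inversion at central rapidity.}
By (A), there are a number $\Delta_1>0$ and an arc $\Psi$ such that $(-\Delta_1,\Delta_1)\times\Psi\subset U$. With $J=(-\Delta_1,\Delta_1)$ we then have $J\times J\times\Psi\subset\cA$. Integrating $K$ against functions dual to the $t_m$ on $\Psi$ gives
\be
K_m=G_m+G_m^T\qquad\mbox{on }J\times J,
\ee
where $T$ exchanges the two rapidities.

Take a basis $v_a$ of $V_{|m|}$ with duals $\chi_a$ supported in $J$, and form the projector $f\mapsto\sum_av_a\int\chi_af$. Call it $\Pi$ when it acts on the first rapidity and $\Pi'$ when it acts on the second. Step 1 says that $\Pi'G_m=G_m$. Hence
\be
\Pi'K_m=G_m+(\Pi G_m)^T,\qquad \Pi\,\Pi'K_m=\Pi G_m+(\Pi G_m)^T .
\ee
Subtracting half of the second equation from the first gives the inversion formula, valid for $y\in J$:
\be
\boxed{\ \hat G_m\equiv\left(1-\tfrac12\Pi\right)\Pi'K_m=G_m-N_m\ },\qquad
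N_m=\tfrac12\left[\Pi G_m-(\Pi G_m)^T\right].
\label{inv}
\ee
The remainder has the form $N_m=\sum_{ab}N_{ab}v_a(y)v_b(y')$ with a constant antisymmetric matrix $N_{ab}$. This expression defines it for all $y$ and $y'$. There are three independent constants for $m=0$, one each for $m=\pm1$, and none for $m=\pm2$. So $N=\sum_mN_mt_m$ lies in a fixed five-dimensional space $\mathcal N$ of functions that are odd under $y\leftrightarrow y'$.

\paragraph{Step 3: continuation in rapidity.}
Define $\hat G=G-N$ for all $y$, with the same $N$. Suppose that $\hat G$ has been obtained from the data when its first argument lies in an interval $J_0$, and that $J_1\times J_0\times\Psi'\subset\cA$ for an interval $J_1$ and an arc $\Psi'$. Because $N$ is odd, on this box
\be
\hat G(y,y',\psi)=K(y,y',\psi)-\hat G(y',y,\psi).
\label{cont}
\ee
The right-hand side is known. The left-hand side lies in $V$ for each $y$. Integrating over $(y',\psi)$ against nine functions dual to a basis of $V$, supported in $J_0\times\Psi'$, therefore gives $\hat G$ for all $y\in J_1$.

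Every point with $|y|,|y'|<\eta_0$, $|y-y'|<2\Delta_1$ and $\psi\in\Psi$ lies in $\cA$. Finitely many steps of length $\Delta_1$ thus extend $\hat G$ to $|y|<\eta_0$.

If $\eta_0\le y<Y$, choose $(\Delta,\psi)\in U$ with $\Delta<0$ and $y-\eta_0<|\Delta|<\Delta_0$. By (B), $\eta=y-|\Delta|$ lies in $(0,\eta_0)$ and $y'=\eta-|\Delta|$ lies in $(-\eta_0,\eta_0)$. A small box around this point is contained in $\cA$, so one more step reaches a neighbourhood of $y$. Negative $y$ is treated in the same way. Any compact subset of $(-Y,Y)$ is covered in finitely many steps.

Let $\hat\rho$ be the matrix corresponding to $\hat G$. Split $h$ among the intervals just used, by a smooth partition of unity. For each piece, eq.~(\ref{cont}) gives an integral of $K$, minus an integral of $\hat\rho$ against a smooth function supported in an earlier interval. The recursion ends with eq.~(\ref{inv}). It yields $\int\tr(h\hat\rho)\,dy=\int\omega K$, where $\omega$ has compact support in $\cA$, is bounded by a constant times $\sup\|h\|$, and is smooth if $h$ is. Eq.~(\ref{sum}) then gives $w_h$.

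\paragraph{Step 4: the null space.}
If a variation has $K=0$, then $\hat G=0$, so $G\in\mathcal N$ for $|y|<Y$. Conversely, every element of $\mathcal N$ has $K=0$. The null space is therefore $\mathcal N$.

The five functions $n_3$ and $n_3p^\mu$ are polynomials of degree at most two in $n$, by eq.~(\ref{p}), so they are of the form (\ref{F}). They are linearly independent. Exchanging the two solutions reverses $n_3$ and preserves $p^\mu$, so they have $K=0$. After multiplication by $\xi^2$ they therefore span $\mathcal N$. This completes the derivation.

\subsection{The size of the remaining ambiguity}

In the laboratory, $2p^3=(E_T+q_Tn_1)\sinh y+Mn_3\cosh y$, and $2p^0$ is the same expression with $\sinh$ and $\cosh$ exchanged. The general null variation can thus be written
\be
\delta F=\frac{3n_3}{4\pi}\left[\zeta\,n_3+\frac{d\zeta}{dy}\,\frac{E_T+q_Tn_1}{M}\right]+\frac{3n_3}{16\pi}\left(2c_1n_1+2c_6n_2+c_4\right),
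\label{null2}
\ee
with $\zeta=\lambda\cosh y+\tilde\lambda\sinh y$. Comparison with eqs.~(\ref{F}) and (\ref{Ai}) gives
\be
\begin{gathered}
\delta\sigma=\delta R_{11}=\delta R_{22}=-\delta R_{33}=\zeta,\qquad \delta(\sigma A_6)=c_6,\\
\delta(\sigma A_1)=\frac{2q_T}{M}\frac{d\zeta}{dy}+c_1,\qquad
\delta(\sigma A_4)=\frac{4E_T}{M}\frac{d\zeta}{dy}+c_4 .
\end{gathered}
\label{null3}
\ee
The five quantities $\sigma(2+A_0)$, $\sigma A_2$, $\sigma A_3$, $\sigma A_5$ and $\sigma A_7$ do not change. They are determined at each rapidity with no ambiguity, and so are $\sigma_\pm^\perp$.

If the kinematic limit on $|y|$ is smaller than $Y$, then $\rho$ vanishes on an interval inside $(-Y,Y)$. Null variations are analytic in $y$, so in that case all five constants are fixed. The ambiguity is therefore an effect of finite coverage. For identical beams it can be described as follows.

\medskip
\noindent{\bf Result 2.} {\it Consider $pp$ collisions, and let $\vartheta$ be the polar angle of the $W$ in the laboratory.
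\begin{itemize}
\item[(a)] Only $\lambda$ and $c_6$ remain, and $c_6$ affects only T-odd interference. The helicity cross-sections are determined for $|y|<Y$ up to
\be
\delta\sigma_0=-\lambda\cosh y\,\cos2\vartheta,\qquad
\delta\sigma_\pm=\lambda\cos\vartheta\,(\cosh y\cos\vartheta\pm\kappa\sinh y).
\label{flat}
\ee
\item[(b)] If $\rho$ is continuous and positive definite on $|y|\le Y$, an open interval of $\lambda$ is compatible with both the data and positivity.
\item[(c)] Choose any $y_0$ in $(-Y,Y)$, and take as reference the solution with $R_{22}=R_{33}$ at $y_0$. The true solution differs from it by
\be
|\lambda|\ \le\ \frac{\sqrt{\sigma_+^\perp(y_0)\,\sigma_-^\perp(y_0)}}{\cosh y_0}\ \le\ \frac{\sigma(y_0)}{2\cosh y_0}.
\label{bound}
\ee
The middle expression is itself determined by the data.
\end{itemize}}

For (a), a rotation by $\pi$ about axis 1 exchanges the protons, so that $F(y,n_1,n_2,n_3)=F(-y,n_1,-n_2,-n_3)$. Imposing this on eq.~(\ref{null2}) gives $\tilde\lambda=c_1=c_4=0$. A symmetric solution is obtained by averaging $\hat\rho$ with its rotated image. The constant $c_6$ changes only $R_{23}$, which enters neither the $\sigma_i$ nor eq.~(\ref{int}). From eqs.~(\ref{hel}) and (\ref{null3}),
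\be
\delta\sigma_0=\lambda\left(\cosh y\cos2\alpha-\frac{q_T}{M}\sinh y\sin2\alpha\right),\qquad
\delta(\sigma_+-\sigma_-)=2\kappa\lambda\,\frac{E_T}{M}\sinh y\sin\alpha .
\ee
Inserting eq.~(\ref{axis}), $\cos\vartheta=E_T\sinh y/|{\bf q}|$ and $\delta\sigma=\lambda\cosh y$ gives eq.~(\ref{flat}).

For (b), the smallest eigenvalue of $\rho$ has a positive minimum on $|y|\le Y$, and the null variation is bounded there. A small enough multiple of it preserves positivity. It need not be continued beyond $Y$, since no events are accepted from that region.

For (c), positivity of the block of $\rho$ with indices 2 and 3 gives $4R_{22}R_{33}\ge S_1^2$. Hence
\be
(R_{22}-R_{33})^2\le(R_{22}+R_{33})^2-S_1^2=4\sigma_+^\perp\sigma_-^\perp .
\ee
By eq.~(\ref{null3}), the true value of $R_{22}-R_{33}$ at $y_0$ is $2\lambda\cosh y_0$. This gives the first inequality in eq.~(\ref{bound}). The second follows from $\sigma_+^\perp+\sigma_-^\perp\le\sigma$.

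\medskip
The degeneracy is simplest at $y=0$, where
\be
\delta\sigma_0=\lambda,\qquad\delta\sigma_\pm=0,\qquad\delta D=-2\lambda .
\ee
The longitudinal cross-section is traded against the interference between the two transverse helicities. This is all that remains of the difficulty noted in ref.~\cite{BR} once the whole event is used.

At $y=0$ the reference values of $f_0$ and $f_\pm$ differ from the true ones by $-\lambda(1-f_0)/(\sigma-\lambda)$ and $\lambda f_\pm/(\sigma-\lambda)$. Each is therefore in error by at most $x/(1-x)$, provided that
\be
x\equiv\frac{\sigma(y_0)}{2\,\sigma(0)\cosh y_0}<1 .
\ee
For the cuts above and $50\le q_T\le300$ GeV we may take $y_0=3$, which gives $x<0.05\,\sigma(3)/\sigma(0)$. This bounds the error that survives with unlimited statistics. With a finite sample, $y_0$ must be chosen where enough events are accepted.

Alternatively, one theoretical input at a single rapidity fixes $\lambda$. An example is the Lam--Tung relation $A_0=A_2$, which holds at order $\alpha_s$ \cite{LT}. By the same token, a test of that relation in $W$ production that is more precise than positivity allows must rely on information about the rapidity dependence. Result 2 does not conflict with the fits of refs.~\cite{RWW,ATLAS25}, whose templates supply such information.

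\subsection{The statistical cost of the missing neutrino}

Write $F=\sum_a\theta_a(y)P_a(n)$, where the $P_a$ are a basis of the nine polynomials, and let $\hat\theta_a$ be the coefficients of $\hat\rho$. Define
\be
I_{ab}(y)=\int_{\rm accepted}d\Omega\ \frac{P_a(n)P_b(n)}{F+\bar F}.
\label{fisher}
\ee
The symmetry between the beams is not used in this subsection.

\medskip
\noindent{\bf Result 3.} {\it Let $\rho$ be continuous and positive definite on $|y|\le Y$, and let $B$ be a bin of width $\epsilon$ centred on $y_*\in(-Y,Y)$. As $\epsilon\to0$, the covariance matrix of any unbiased estimator of the bin averages of the $\hat\theta_a$ obeys
\be
\cL\,\epsilon\;{\rm Cov}\ \ge\ I(y_*)^{-1}+o(1).
\label{CR}
\ee
Unbiased sums of event weights come arbitrarily close to this limit.}

\medskip
To prove the inequality, vary $\theta_a$ by a constant $z_a$ inside $B$. The events form a Poisson process, whose Fisher information for this variation is
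\be
\frac{\cL}{2}\int_\cA dy\,d\Omega\ \frac{(\delta F+\delta\bar F)^2}{F+\bar F}=\cL\,\epsilon\left[z\cdot I(y_*)z+o(1)\right].
\ee
The term $\delta F\,\delta\bar F$ drops out because it requires both $y$ and $y'$ to lie in $B$, a region of measure $O(\epsilon^2)$ by eq.~(\ref{measure}). The remainder $N$ in eq.~(\ref{inv}) changes by $O(\epsilon)$, so the bin averages of $\hat\theta_a$ change by $z_a+O(\epsilon)$. Eq.~(\ref{CR}) is then the Cram\'er--Rao inequality.

To approach the limit we adapt the method of optimal observables \cite{AS}. Restrict $n$ to a compact subset, with non-empty interior, of the directions accepted at $y_*$. Compute $I$ on this subset and define there
\be
u_a(n)=\sum_b\frac{(I^{-1})_{ab}P_b(n)}{F+\bar F}\,\bigg|_{y=y_*},\qquad\mbox{so that}\qquad\int d\Omega\,u_aP_b=\delta_{ab}.
\ee
Give the weight $u_a(n)/\epsilon$ to every solution, true or false, whose rapidity lies in $B$. The density $F+\bar F$ is the same for $\rho$ and $\hat\rho$, so we may evaluate the expectation value with $\hat\rho$. It equals the bin average of $\hat\theta_a$ plus the contribution of the false solutions,
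\be
\frac1\epsilon\int_Bdy\int d\Omega\ u_a\bar F=\int dy'\,\tr\left[h_a(y')\hat\rho(y')\right].
\ee
By eq.~(\ref{measure}), the matrix $h_a$ so defined is bounded uniformly in $\epsilon$. For small $\epsilon$ it is supported in a fixed compact subset of $(-Y,Y)$. Subtracting the weight $w_{h_a}$ of Result 1 therefore removes the bias exactly.

The covariance of a weighted sum is $1/\cL$ times the integral of the product of the weights over the cross-section. The terms containing $w_{h_a}$, and those with both solutions in $B$, contribute $O(1)$ to this integral. What is left is
\be
\frac1{\epsilon^2}\int_Bdy\int d\Omega\ u_au_b\,(F+\bar F)=\frac1\epsilon\left[(I^{-1})_{ab}+o(1)\right].
\ee
Enlarging the compact subset completes the proof.

If the neutrino were measured, the same limit would hold with $\bar F$ omitted from eq.~(\ref{fisher}). Thus, if $\bar F\le kF$ on the accepted directions, losing the neutrino increases the narrow-bin variance by at most a factor $1+k$. The factor is exactly two when the solutions are equally likely. In practice $u_a$ and $I$ would be computed from an approximate $F$, which affects the variance but introduces no bias.

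\subsection{Finite width and detector effects}
\label{sec:width}

The null variations are not an artefact of our approximations. The argument that they cancel between the two solutions applies at each lepton-pair mass $Q$ separately, and at fixed momenta of any jets. They remain invisible after averaging over the line shape, and after any smearing that depends only on the visible momenta.

The inversion does use the narrow width. For smooth $h$, however, the resulting bias is of order $\Gamma_W/M$, in spite of the Jacobian edge at $M_T=M$. The weight $w_h$ is smooth and even in $\Delta$, and a smooth even function is a smooth function of the square of its argument \cite{Whitney}. It is therefore smooth in $\cosh\Delta$ and, by eq.~(\ref{xi}), in $p_T$ up to the edge. Extend it smoothly to $M_T>M$, with compact support inside the cuts.

Let $\Phi(Q^2)$ be the integral of this weight over the decay distribution at mass $Q$. Suppose that $\rho$, with the Breit--Wigner factor removed, is bounded and has two bounded derivatives in $Q^2$ near $M^2$. The same is then true of $\Phi$, and
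\be
\int dQ^2\,\frac{M\Gamma_W/\pi}{(Q^2-M^2)^2+M^2\Gamma_W^2}\,\Phi(Q^2)=\Phi(M^2)+O(\Gamma_W/M).
\ee
Indeed, in a fixed symmetric window around $M^2$ the linear Taylor term integrates to zero and the quadratic remainder gives $O(\Gamma_W/M)$. The line shape has weight $O(\Gamma_W/M)$ outside the window.

\subsection{Sensitivity to $g_V$ and $g_A$}

Let the quark current be $\gamma^\mu(g_V-g_A\gamma_5)$, with $g_V=g_A=1$ in the Standard Model, and put $g_{L,R}=(g_V\pm g_A)/2$. The lepton vertex is kept standard. For massless quarks in collinear factorization, the two chiralities do not interfere at any order in QCD. A reflection in the plane of axes 1 and 3 exchanges them. It preserves the $W$ momentum and the unpolarized beams, and exchanges $\sigma_+^\perp$ with $\sigma_-^\perp$. Up to a common factor from the branching ratio, it follows that
\be
\sigma_\pm^\perp=g_L^2\,\sigma_\pm^{\perp,\rm SM}+g_R^2\,\sigma_\mp^{\perp,\rm SM}.
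\ee
This structure is standard. What Result 1 adds is that the left-hand side is measurable at each $q_T$ and $y$, with no contamination from interference or null variations and no production model.

Let $r$ be the smaller of $|g_R/g_L|$ and $|g_L/g_R|$. If $|g_R|\le|g_L|$, then
\be
\sigma_\pm^\perp-r^2\sigma_\mp^\perp=g_L^2(1-r^4)\,\sigma_\pm^{\perp,\rm SM}\ge0,
\ee
and the other case is symmetric. Therefore
\be
r^2\ \le\ \min\left(\frac{\sigma_+^\perp}{\sigma_-^\perp},\ \frac{\sigma_-^\perp}{\sigma_+^\perp}\right)
\label{rbound}
\ee
in every populated bin of $q_T$ and $|y|<Y$. This bound uses neither parton distributions nor a perturbative calculation.

If the Standard Model prediction is used, the asymmetry $(\sigma_-^\perp-\sigma_+^\perp)/(\sigma_-^\perp+\sigma_+^\perp)$ equals its predicted value times
\be
\frac{2g_Vg_A}{g_V^2+g_A^2}=1-2r^2+O(r^4)
\ee
near $g_V=g_A$. The reach in $r$ improves only as the square root of the precision on the asymmetry. This accounts qualitatively for the contrast found in ref.~\cite{BR} between well-measured polarizations and poorly measured couplings.

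\section{Conclusions}

We have found exactly which part of the $W$ density matrix is determined by the lepton and the missing transverse momentum. For cuts of the kind used at the LHC, the only variations that escape detection on $|y|<Y$ are $n_3(a+b_\mu p^\mu)$. Everything else, including the dependence on rapidity, follows from eqs.~(\ref{inv}) and (\ref{cont}) as an unbiased sum of bounded event weights. For narrow bins the best attainable error is given by eqs.~(\ref{fisher}) and (\ref{CR}).

This settles whether the fit with free interference terms suggested in ref.~\cite{BR} is possible. If it uses the whole event, it determines the helicity cross-sections and the T-even interference in $pp$ collisions up to the single direction (\ref{flat}) at each $q_T$. Positivity confines that direction to the range (\ref{bound}). The cross-sections $\sigma_\pm^\perp$ are free of it and give the bound (\ref{rbound}) on the couplings.

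We have not simulated the method. The resolution of the missing momentum, photon radiation and backgrounds would have to be corrected for in an experiment. The statistical errors for realistic bin widths, and the coefficient of the $\Gamma_W/M$ correction, depend on the choice of weights and remain to be evaluated.

\begin{thebibliography}{99}

\bibitem{CMS11} CMS Collaboration, {\it Measurement of the polarization of W bosons with large transverse momenta in W+jets events at the LHC}, Phys. Rev. Lett. {\bf 107} (2011) 021802 [arXiv:1104.3829].

\bibitem{ATLAS12} ATLAS Collaboration, {\it Measurement of the polarisation of W bosons produced with large transverse momentum in pp collisions at $\sqrt s=7$ TeV with the ATLAS experiment}, arXiv:1203.2165.

\bibitem{BR} A. Belyaev and D. Ross, {\it What does the CMS measurement of W-polarization tell us about the underlying theory of the coupling of W-bosons to matter?}, arXiv:1303.3297.

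\bibitem{PPP} M. Pellen, R. Poncelet and A. Popescu, {\it Polarised W+j production at the LHC: a study at NNLO QCD accuracy}, arXiv:2109.14336.

\bibitem{PPPV} M. Pellen, R. Poncelet, A. Popescu and T. Vitos, {\it Angular coefficients in W+j production at the LHC with high precision}, arXiv:2204.12394.

\bibitem{CDF} CDF Collaboration, {\it Measurement of the azimuthal angle distribution of leptons from W boson decays as a function of the W transverse momentum in $p\bar p$ collisions at $\sqrt s=1.8$ TeV}, hep-ex/0504020.

\bibitem{RWW} E. Richter-Was and Z. Was, {\it W production at LHC: lepton angular distributions and reference frames for probing hard QCD}, arXiv:1609.02536.

\bibitem{ATLAS25} ATLAS Collaboration, {\it Measurement of the W-boson angular coefficients and transverse momentum in pp collisions at $\sqrt s=13$ TeV with the ATLAS detector}, Eur. Phys. J. C {\bf 86} (2026) 483 [arXiv:2509.13759].

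\bibitem{CMS20} CMS Collaboration, {\it Measurements of the W boson rapidity, helicity, double-differential cross sections, and charge asymmetry in pp collisions at $\sqrt s=13$ TeV}, Phys. Rev. D {\bf 102} (2020) 092012 [arXiv:2008.04174].

\bibitem{Manca} E. Manca, O. Cerri, N. Foppiani and G. Rolandi, {\it About the rapidity and helicity distributions of the W bosons produced at LHC}, arXiv:1707.09344.

\bibitem{LHCb} LHCb Collaboration, {\it First measurement of the forward rapidity dependence of W boson transverse helicity fractions}, arXiv:2609.22555.

\bibitem{CMS24} CMS Collaboration, {\it High-precision measurement of the W boson mass with the CMS experiment}, arXiv:2412.13872.

\bibitem{Bodek} A. Bodek et al., {\it New analysis technique to measure the W production charge asymmetry at the Fermilab Tevatron}, Phys. Rev. D {\bf 77} (2008) 111301.

\bibitem{Ai} T. Ai, Q. Bi, Y. He, Z. Li, J. Liu and X.-P. Wang, {\it Collider spin tomography with missing neutrinos}, arXiv:2607.28346.

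\bibitem{CS} J. C. Collins and D. E. Soper, {\it Angular distribution of dileptons in high-energy hadron collisions}, Phys. Rev. D {\bf 16} (1977) 2219.

\bibitem{Mirkes} E. Mirkes, {\it Angular decay distribution of leptons from W-bosons at NLO in hadronic collisions}, Nucl. Phys. B {\bf 387} (1992) 3.

\bibitem{LT} C. S. Lam and W.-K. Tung, {\it Parton-model relation without quantum-chromodynamic modifications in lepton pair production}, Phys. Rev. D {\bf 21} (1980) 2712.

\bibitem{AS} D. Atwood and A. Soni, {\it Analysis for magnetic moment and electric dipole moment form factors of the top quark via $e^+e^-\to t\bar t$}, Phys. Rev. D {\bf 45} (1992) 2405.

\bibitem{Whitney} H. Whitney, {\it Differentiable even functions}, Duke Math. J. {\bf 10} (1943) 159.

\end{thebibliography}
\end{document}
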